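\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\HF}{\mathrm{H}\mathbb{F}_2}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\two}{\tilde{2}}

\title{A Shorter Proof that $h_6^2$ Survives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Wang and Xu proved that $h_6^2$ survives in the Adams spectral sequence, and hence that some framed $126$-manifold has Kervaire invariant one. Their proof combines a machine computation, which leaves the fate of $h_6^2$ open, with a delicate analysis of hidden extensions. We keep the machine computation and replace the analysis by a short direct argument.

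The mod $2$ Moore spectrum shows that the total differential of $h_6^2$ lies in the ideal generated by the synthetic lifts of $2$ and $\eta$. In the relevant degree this whole ideal has Adams filtration at least $15$, where there is nothing left for $h_6^2$ to hit.
\end{abstract}

\maketitle

\section{Introduction}

The Kervaire invariant of a closed framed manifold of dimension $4k+2$ is the mod $2$ obstruction to turning it into a homotopy sphere by framed surgery. It takes the value one in dimensions $2$, $6$, $14$, $30$ \cite{MT} and $62$ \cite{BJM84}. By \cite{Browder,HHR}, the only other candidate is $126$, and this case was settled in \cite{LWX}.

\begin{theorem}[Lin--Wang--Xu]\label{thm:manifold}
Some closed smooth framed manifold of dimension $126$ has Kervaire invariant one.
\end{theorem}

Browder \cite{Browder} showed that such a manifold exists in dimension $2^{j+1}-2$ exactly when $h_j^2$ survives in the mod $2$ Adams spectral sequence of the sphere. Theorem~\ref{thm:manifold} is thus equivalent to the following statement, of which we give a simpler proof.

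\begin{theorem}[Lin--Wang--Xu; Theorem~\ref{thm:main} below]\label{thm:intro}
The class $h_6^2$ is a nonzero permanent cycle in the Adams spectral sequence of the sphere.
\end{theorem}

Three pieces of earlier work are closest to ours.

\begin{enumerate}
\item \emph{The inductive approach.} Barratt--Jones--Mahowald \cite{BJM83} used the quadratic construction to relate the existence of the Kervaire class $\theta_{j+1}$ to the square of $\theta_j$. Burklund--Xu \cite[Proposition~7.19]{BX} refined this in synthetic spectra, where the total differential of $h_6^2$ is $\delta(h_6^2)=\lambda\eta\theta_5^2$.

\item \emph{The machine computation.} Lin's program \cite{Machine} computes Ext groups, products and many differentials for the sphere and other complexes. Its output records only that $h_6^2$ reaches the $E_7$-page \cite[Table~9]{LWX}.

\item \emph{The argument near stem $126$.} In \cite[Section~7]{LWX}, (1) and (2) are used to reduce to one possible differential, $d_{12}(h_6^2)=h_1h_4x_{109,12}$. This differential would force a hidden $\eta$-extension. Evaluating a Toda bracket converts it into a hidden $2$-extension. The Generalized Mahowald Trick and a case analysis in stem $122$ convert that into a hidden $\nu$-extension, which contradicts the data for the cofiber $C\nu$.
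\end{enumerate}

Our proof uses (2) and replaces (1) and (3). Write $\two$ for the synthetic lift of $2$. There are three steps.

\begin{itemize}
\item \emph{The obstruction lies in the ideal $(\two,\eta)$} (Proposition~\ref{prop:ideal}). This is weaker than the Burklund--Xu formula. It follows in a few lines from the survival of $h_6$ in the Moore spectrum, with no power operations.

\item \emph{All multiples of $\two$ in its degree have filtration at least $15$} (Proposition~\ref{prop:two}). Only two generators need attention. We map one of them to $C\nu$, where it dies, \emph{before} multiplying by $\two$. This order of operations removes the hidden $\nu$-extension and the case analysis in stem $122$.

\item \emph{So do all multiples of $\eta$} (Proposition~\ref{prop:eta}), because modulo filtration $15$ they are multiples of $\two$.
\end{itemize}

Since the whole ideal is treated at once, we never locate $\theta_5^2$, compare choices of $\theta_5$, or distinguish cases according to an unknown differential. The argument uses neither extension spectral sequences nor Moss's theorem.

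Several ideas are taken from \cite[Section~7]{LWX}: the class $a$ in stem $123$, the passage from $\eta^2$ to $2$, the bracket underlying Lemma~\ref{lem:U}, and the choice of $C\nu$ as a test object. We prove everything we need about them. Lemma~\ref{lem:moore} is the synthetic form of Toda's relation $\eta x\in\langle2,x,2\rangle$ \cite{Toda}, and the link between $h_6$ in the Moore spectrum and the order of $\theta_5$ is classical.

\medskip
\noindent\textbf{What is assumed.} The proof is not computer-free. Its computational inputs are the statements labelled Fact. They concern classical Adams spectral sequences and homotopy groups, and each is also an input to \cite{LWX}. The Appendix gives their sources. We quote the output of Lin's program and have not rerun it. Internally, that program uses the Generalized Leibniz Rule and Mahowald Trick of \cite[Section~6]{LWX}, reproved in \cite{Wu}. What we simplify is the passage from its output to the theorem.

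\medskip
\noindent\textbf{Organization.} Section~\ref{sec:syn} fixes notation for synthetic spectra. Section~\ref{sec:moore} carries out the first step, and Section~\ref{sec:proof} the other two. The data are collected in Section~\ref{sec:app}.

\section{$\HF$-synthetic spectra}\label{sec:syn}

All spectra are $2$-completed, and $X$ denotes a finite spectrum. We omit $X$ from the notation when it is the sphere. Signs play no role and are ignored.

\begin{notation}
We index by stem and filtration, so $E_2^{n,s}(X)=\Ext_A^{s,n+s}(H^*X,\mathbb F_2)$. Inside this group, $Z_r^{n,s}$ consists of the classes on which $d_2,\dots,d_r$ vanish, and $B_r^{n,s}$ of the classes killed by these differentials. Thus $Z_1=E_2$, $B_1=0$ and $E_{r+1}=Z_r/B_r$.
\end{notation}

Let $\nu X$ be the $\HF$-synthetic analogue of $X$ \cite{Pst}. Synthetic homotopy groups are also indexed by stem and filtration: our $\pi_{n,s}$ is the group called $\pi_{n,n+s}$ in \cite{LWX}. Then $\nu S^n=S^{n,0}$, categorical suspension is $\Sigma^{1,-1}$, and the deformation parameter is $\lambda\in\pi_{0,-1}$. Every synthetic spectrum $Y$ has a natural exact sequence
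\begin{equation}\label{eq:les}
\pi_{n,s+1}Y\xrightarrow{\lambda}\pi_{n,s}Y\xrightarrow{\rho}\pi_{n,s}(Y/\lambda)\xrightarrow{\delta}\pi_{n-1,s+2}Y\xrightarrow{\lambda}\pi_{n-1,s+1}Y .
\end{equation}
We call $\delta$ the total differential. The next notation records which filtrations a group sees, and lets us suppress most powers of $\lambda$.

\begin{notation}
For $w<t\le\infty$ put
\[
\pi_n^{[w,t)}(X)=\pi_{n,w}(\nu X/\lambda^{t-w}),\qquad \pi_n^{[w,\infty)}(X)=\pi_{n,w}(\nu X).
\]
For $w'\le w$ and $t'\le t$, the map $\lambda^{w-w'}$ followed by reduction is a \emph{comparison map} $\pi_n^{[w,t)}\to\pi_n^{[w',t')}$. These maps compose as expected. An equation holds \emph{in} a given group if it holds after applying comparison maps to that group.

For $w\le s<t$, let $F^s\subset\pi_n^{[w,t)}$ be the image of $\pi_n^{[s,t)}$, and put $F^t=0$. For $s>w$, it is also the kernel of the comparison map to $\pi_n^{[w,s)}$. Multiplication by $z\in\pi_{m,j}$ is a map
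\[
\pi_n^{[w,t)}\longrightarrow\pi_{n+m}^{[w+j,t+j)}
\]
that commutes with comparison maps and sends $F^s$ to $F^{s+j}$.
\end{notation}

We use only the standard dictionary between these groups and the Adams spectral sequence; see \cite[Section~4]{Pst} and \cite[Theorem~A.1, Corollaries~A.9 and~A.11]{BHS}.

\begin{theorem}[Pstr\k{a}gowski, Burklund--Hahn--Senger]\label{thm:dict}\leavevmode
\begin{enumerate}
\item The functor $\nu$ preserves cofiber sequences that are short exact in mod $2$ homology. Inverting $\lambda$ in $\nu X$ recovers $X$, and the image of $\pi_{n,s}(\nu X)$ in $\pi_nX$ consists of the elements of Adams filtration at least $s$.
\item We have $\pi_{n,s}(\nu X/\lambda)=E_2^{n,s}(X)$, compatibly with products. Moreover $d_2=\rho\delta$, $Z_\infty=\operatorname{im}\rho$ and $B_r=\rho(\ker\lambda^{r-1})$.
\item The filtration of $\pi_n^{[w,t)}(X)$ is Hausdorff, and for $w\le s<t$,
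\begin{equation}\label{eq:gr}
F^s/F^{s+1}\cong Z_{t-s}^{n,s}(X)\big/B_{s-w+1}^{n,s}(X).
\end{equation}
The isomorphism lifts an element to $\pi_n^{[s,t)}(X)$ and reduces it modulo $\lambda$.
\end{enumerate}
\end{theorem}

The image of $x\in F^s$ under \eqref{eq:gr} is its \emph{leading term}; it may be zero. By their description, leading terms are compatible with comparison maps and maps of spectra, and multiplication by $z$ multiplies them by $\rho(z)$.

\section{The Moore spectrum and the total differential}\label{sec:moore}

Let $\two\in\pi_{0,1}$ and $\eta\in\pi_{1,1}$ be the lifts of $2$ and of the Hopf map, so that $\lambda\two=2$, $\rho(\two)=h_0$ and $\rho(\eta)=h_1$. No differentials enter stems $0$ and $1$. Hence $\pi_{0,w}$ embeds in $\mathbb Z_2$, while $\pi_{1,w}=\{0,\lambda^{1-w}\eta\}$ for $w\le1$ and $\pi_{1,w}=0$ for $w\geq 2$. In particular $\two\eta=0$.

Let $M$ and $N$ be the cofibers of $\two$ and of $2$:
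\[
S^{0,0}\xrightarrow{i}M\xrightarrow{q}S^{1,0},\qquad
S^{0,0}\xrightarrow{i}N\xrightarrow{q}S^{1,-1}.
\]
By Theorem~\ref{thm:dict}(1), $M=\nu(C2)$, where $C2$ is the mod $2$ Moore spectrum. The factorization $2=\two\lambda$ gives a map $p\colon N\to M$ with $pi=i$ and $qp=\lambda q$.

\begin{lemma}\label{lem:moore}
We have $\two\cdot\mathrm{id}_M=i\,\eta\,q$ and $2\cdot\mathrm{id}_N=i\,\lambda^2\eta\,q$.
\end{lemma}

\begin{proof}
Each self-map vanishes on the bottom cell, so it equals $fq$ with $f\in\pi_{1,1}M$ or $f\in\pi_{1,-1}N$ respectively. The element $qf\in\pi_{0,*}$ is killed by $2$, so it is zero. Thus $f$ comes from $\pi_{1,1}=\{0,\eta\}$ or from $\pi_{1,-1}=\{0,\lambda^2\eta\}$. Finally $f\ne0$, because inverting $\lambda$ gives the nonzero map $2\cdot\mathrm{id}_{C2}$.
\end{proof}

\begin{fact}\label{fact:theta}
The class $h_5^2$ is a permanent cycle, and $2\cdot\pi_{62}S^0=0$.
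\end{fact}

Fix $\theta_5\in\pi_{62,2}$ with $\rho(\theta_5)=h_5^2$.

\begin{lemma}\label{lem:h6}
We have $2\theta_5=0$ and $\delta(h_6)=\two\theta_5$. There is an element $\hat\theta\in\pi_{63,1}M$ with $q\hat\theta=\lambda\theta_5$, and every such element satisfies $\rho(\hat\theta)=i(h_6)$.
\end{lemma}

\begin{proof}
For $s\le2$ we have $E_2^{63,s-2}=0$, so $\lambda$ is injective on $\pi_{62,s}$ by \eqref{eq:les}. Fact~\ref{fact:theta} therefore gives $2\theta_5=0$. The element $\two\theta_5$ is killed by $\lambda$, and it is nonzero because $h_0h_5^2\neq0$. So it is $\delta$ of the only nonzero element $h_6$ of $E_2^{63,1}$.

Since $\two\cdot\lambda\theta_5=0$, the element $\hat\theta$ exists. As $q\rho(\hat\theta)=0$, the class $\rho(\hat\theta)$ is either $0$ or $i(h_6)$. If it were zero, then $\hat\theta=\lambda x$ for some $x$. Injectivity of $\lambda$ would give $qx=\theta_5$, and hence $\two\theta_5=0$, which is false.
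\end{proof}

\begin{proposition}\label{prop:ideal}
In $\pi_{125,4}$ we have
\[
\delta(h_6^2)\in\eta\cdot\lambda\theta_5^2+\two\cdot\pi_{125,3}.
\]
\end{proposition}

\begin{proof}
Consider $h_6\wedge\hat\theta$ in the homotopy of $(S^{0,0}/\lambda)\wedge M=M/\lambda$. It equals $h_6\cdot\rho(\hat\theta)=i(h_6^2)$. The total differential of $M$ is that of the sphere smashed with $M$, so Lemmas~\ref{lem:moore} and~\ref{lem:h6} give
\[
i\,\delta(h_6^2)=\delta(h_6\wedge\hat\theta)=\delta(h_6)\cdot\hat\theta
=\theta_5\cdot\two\hat\theta=\theta_5\cdot i\,\eta\,q\hat\theta=i(\lambda\eta\theta_5^2).
\]
The kernel of $i$ on $\pi_{125,4}$ is $\two\cdot\pi_{125,3}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{theorem}[Theorem~\ref{thm:intro}]\label{thm:main}
The class $h_6^2$ is a nonzero permanent cycle.
\end{theorem}

Throughout this section we write
\[
P=\pi_{125}^{[4,15)}.
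\]
An element of $\pi_{125,4}$ vanishes in $P$ exactly when it lies in $F^{15}$. The theorem follows from two propositions and the data in high filtration.

\begin{proposition}\label{prop:two}
For every $x\in\pi_{125}^{[3,15)}$, we have $\two x=0$ in $P$.
\end{proposition}

\begin{proposition}\label{prop:eta}
For every $x\in\pi_{124,3}$, we have $\eta x=0$ in $P$.
\end{proposition}

\begin{fact}\label{fact:high}\leavevmode
\begin{enumerate}
\item For $s\ge15$ and $s\neq25$, we have $Z_\infty^{125,s}=B_{s-3}^{125,s}$. The group $Z_\infty^{125,25}/B_{22}^{125,25}$ is spanned by $g^4\Delta h_1g$.
\item The product $\bar\kappa^4\{\Delta h_1g\}\in\pi_{125}S^0$, of Adams filtration at least $25$, is nonzero.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:ideal}, \ref{prop:two} and~\ref{prop:eta} show that $\delta(h_6^2)\in F^{15}\pi_{125,4}$. This group has at most two elements, by \eqref{eq:gr} and Fact~\ref{fact:high}(1). By Fact~\ref{fact:high}(2), one of them remains nonzero after inverting $\lambda$. Since $\lambda\delta(h_6^2)=0$, we conclude that $\delta(h_6^2)=0$. Thus $h_6^2\in\operatorname{im}\rho=Z_\infty$. It is not a boundary, because $E_2^{127,0}=0$.
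\end{proof}

It remains to prove the two propositions. We begin in stems $123$ and $124$. Elements of Ext are named as in \cite{LWX}, and we put
\[
a=x_{123,9}+h_0x_{123,8}\in E_2^{123,9}.
\]

\begin{fact}\label{fact:124}\leavevmode
\begin{enumerate}
\item We have $a\in Z_{11}$, and $Z_7^{123,s}=B_5^{123,s}$ for $10\le s\le14$.
\item We have $E_2^{124,s}=0$ for $s\le5$. For $6\le s\le13$, the group $Z_5^{124,s}/B_4^{124,s}$ is spanned by $h_1a$ if $s=10$, is spanned by $e_0\Delta h_6g$ if $s=13$, and is zero otherwise.
\item We have $h_1\cdot e_0\Delta h_6g=0$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:124}
Every $x\in\pi_{124}^{[3,21)}$ lies in $F^{10}$, with leading term $0$ or $h_1a$. If $x\in F^{11}$, then $\eta x=0$ in $P$.
\end{lemma}

\begin{proof}
Here $F^s/F^{s+1}=Z_{21-s}/B_{s-2}$. For $6\le s\le13$ we have $Z_{21-s}\subset Z_5$ and $B_{s-2}\supset B_4$. Fact~\ref{fact:124}(2) now gives the first claim. It also shows that an element $x\in F^{11}$ lies in $F^{13}$, with leading term a multiple of $e_0\Delta h_6g$. By Fact~\ref{fact:124}(3), $\eta x\in F^{15}$.
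\end{proof}

Next we turn to stem $125$. Put
\begin{align*}
c&=\Delta e_1+C_0\in E_2^{62,8}, & u&=h_6c\in E_2^{125,9},\\
v&=h_0^2x_{125,9,2}\in E_2^{125,11}, & y&=h_1h_4x_{109,12}\in E_2^{125,14}.
\end{align*}

\begin{fact}\label{fact:125}\leavevmode
\begin{enumerate}
\item We have $E_2^{125,s}=0$ for $s\le4$. For $5\le s\le11$, the group $Z_4^{125,s}/B_3^{125,s}$ is spanned by $u$ if $s=9$, is spanned by $v$ if $s=11$, and is zero otherwise.
\item We have $Z_2^{125,12}=B_3^{125,12}$ and $Z_3^{125,13}=B_4^{125,13}$. The group $Z_2^{125,14}/B_2^{125,14}$ is spanned by $y$.
\item We have $h_0\cdot E_2^{125,13}\subset B_2^{125,14}$.
\end{enumerate}
\end{fact}

The next three lemmas treat multiplication by $\two$ on $F^{12}$, on $v$ and on $u$.

\begin{lemma}\label{lem:F12}
If $w\le10$ and $x\in F^{12}\pi_{125}^{[w,14)}$, then $\two x=0$ in $\pi_{125}^{[w+1,15)}$.
\end{lemma}

\begin{proof}
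By Fact~\ref{fact:125}(2), $F^{12}/F^{13}=Z_2/B_{13-w}=0$, so $x\in F^{13}$. Then $\two x$ lies in
\[
F^{14}\pi_{125}^{[w+1,15)}=E_2^{125,14}/B_{14-w}^{125,14}
\]
and is represented by a multiple of $h_0$. It vanishes by Fact~\ref{fact:125}(3).
\end{proof}

Let $S^0\xrightarrow{j}C\nu\xrightarrow{k}S^4$ be the cofiber sequence of the Hopf map in $\pi_3S^0$. It is short exact in homology, so it induces exact sequences on all the groups $\pi_*^{[w,t)}$.

\begin{fact}\label{fact:Cnu}\leavevmode
\begin{enumerate}
\item We have $j(v)\in B_3^{125,11}(C\nu)$ and $j(y)\notin B_5^{125,14}(C\nu)$.
\item We have $E_2^{122,8}=Z_5^{122,8}$ and $E_2^{122,9}=E_2^{122,10}=0$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:V}
There is an element $V\in\pi_{125}^{[11,15)}$ with leading term $v$ such that $\two V=0$ in $P$.
\end{lemma}

\begin{proof}
Since $v\in Z_4$, we may choose $V$ with leading term $v$. We will show that $\two V$ already vanishes in $\pi_{125}^{[10,15)}$.

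The product $\two V$ belongs to $\pi_{125}^{[12,16)}$. In $\pi_{125}^{[10,16)}$, the quotients \eqref{eq:gr} for $s=12,13,14$ are $Z_4/B_3$, $Z_3/B_4$ and $Z_2/B_5$. By Fact~\ref{fact:125}(2), the first two vanish and the third is spanned by $y$. Hence in $\pi_{125}^{[10,15)}$ the element $\two V$ lies in $F^{14}=E_2^{125,14}/B_5$, where it is $0$ or $y$. As $j(y)\notin B_5$, it suffices to prove that
\begin{equation}\label{eq:goal}
j(\two V)=0\quad\text{in }\pi_{125}^{[10,15)}(C\nu).
\end{equation}

Since $j(v)\in B_3$, Theorem~\ref{thm:dict}(2) gives $\omega\in\pi_{125}^{[11,\infty)}(C\nu)$ with $\rho(\omega)=j(v)$ and $\lambda^2\omega=0$. Its projection $k\omega$ lies in the kernel of $\lambda^2\colon\pi_{121,11}\to\pi_{121,9}$. On $F^s/F^{s+1}$ this map is
\[
Z_\infty^{121,s}/B_{s-10}^{121,s}\longrightarrow Z_\infty^{121,s}/B_{s-8}^{121,s}.
\]
Its kernel consists of targets of differentials from filtrations $8$ and $9$ of stem $122$. By Fact~\ref{fact:Cnu}(2), there are none for $11\le s\le13$. So $k\omega\in F^{14}$, and by exactness
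\[
\omega=j(W)\quad\text{in }\pi_{125}^{[11,14)}(C\nu)
\]
for some $W\in\pi_{125}^{[11,14)}$. The kernel of $j$ on $E_2^{125,11}$ is $h_2\cdot E_2^{122,10}=0$, so $W$ has leading term $v$.

Now pass to the range $[9,14)$. There $j(W)=0$, because $\lambda^2\omega=0$. Also $V-W\in F^{12}$, so $\two V=\two W$ in $\pi_{125}^{[10,15)}$ by Lemma~\ref{lem:F12}. This proves \eqref{eq:goal}.
\end{proof}

\begin{fact}\label{fact:c}\leavevmode
\begin{enumerate}
\item The class $c$ is a permanent cycle, and $B_\infty^{62,s}=B_{s-7}^{62,s}$ for $s\ge10$.
\item We have $h_0c=0$, $h_5^2c=0$ and $h_5^2\cdot Z_2^{63,7}=0$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:U}
There is an element $U\in\pi_{125,9}$ with $\rho(U)=u$ such that $\two U=0$ in $P$.
\end{lemma}

\begin{proof}
Choose $\gamma\in\pi_{62,8}$ with $\rho(\gamma)=c$. Since $h_0c=0$, the element $2\gamma=\lambda\two\gamma$ lies in $F^{10}\pi_{62,8}$. By \eqref{eq:gr} and Fact~\ref{fact:c}(1), this subgroup has filtration quotients $E_\infty^{62,s}$ for $s\geq10$, so it embeds in $\pi_{62}S^0$. Hence $2\gamma=0$ by Fact~\ref{fact:theta}.

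Extend $\gamma$ to a map $\bar\gamma\colon\Sigma^{62,8}N\to S^{0,0}$. Since $2\theta_5=0$, there is an element $\check\theta\in\pi_{63,1}N$ with $q\check\theta=\theta_5$. Put $U=\bar\gamma\,\check\theta$. Lemma~\ref{lem:moore} gives $2U=\lambda^2\eta\theta_5\gamma$, so in $\pi_{125,4}$ we have
\[
\two\cdot\lambda^6U=\eta\cdot\lambda^7\theta_5\gamma .
\]
As $h_5^2c=0$, the element $\lambda^7\theta_5\gamma$ lies in $F^{11}\pi_{124,3}$. By Lemma~\ref{lem:124}, $\two U=0$ in $P$.

It remains to compute $\rho(U)$. Since $2$ acts as zero on $E_2$, the $E_2$-module $\pi_{*,*}(N/\lambda)$ is free on $\iota_0=\rho(i)$ and a class $\iota_1$ of degree $(1,-1)$ with $q\iota_1=1$. Thus
\[
\rho(\check\theta)=\epsilon\,h_6\iota_0+h_5^2\iota_1,\qquad\epsilon\in\{0,1\}.
\]
We have $p\iota_1\in E_2^{1,-1}(C2)=0$, and $\rho(p\check\theta)=i(h_6)\ne0$ by Lemma~\ref{lem:h6}. So $\epsilon=1$, and
\[
\rho(U)=h_6c+h_5^2z,\qquad z=\bar\gamma\iota_1\in E_2^{63,7}.
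\]
For degree reasons $\rho\delta(\iota_1)$ is a multiple of $h_0\iota_0$. By naturality $d_2z$ is a multiple of $h_0c=0$. Fact~\ref{fact:c}(2) now gives $h_5^2z=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
In $\pi_{125}^{[3,15)}$ we have $F^s/F^{s+1}=Z_{15-s}/B_{s-2}$. For $5\le s\le11$ we have $Z_{15-s}\subset Z_4$ and $B_{s-2}\supset B_3$. By Fact~\ref{fact:125}(1), the group is therefore generated by $F^{12}$ and the images of $U$ and $V$. Multiplication by $\two$ sends each of these to zero in $P$, by Lemma~\ref{lem:F12} with $w=3$ and by Lemmas~\ref{lem:U} and~\ref{lem:V}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eta}]
Since $a\in Z_{11}$, there is an element $\alpha\in\pi_{123}^{[9,20)}$ with leading term $a$. Then $\eta\alpha\in\pi_{124}^{[10,21)}$ has leading term $h_1a$. By Lemma~\ref{lem:124}, either $x$ or $x-\eta\alpha$ lies in $F^{11}\pi_{124}^{[3,21)}$, and it suffices to show that $\eta^2\alpha=0$ in $P$.

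In $\pi_{123}^{[3,21)}$, the element $\two\alpha$ lies in $F^{10}$. For $10\le s\le14$, the quotient $F^s/F^{s+1}=Z_{21-s}/B_{s-2}$ vanishes by Fact~\ref{fact:124}(1). So $\two\alpha=0$ in $\pi_{123}^{[3,15)}$. In other words, $\two$ kills the image of $\alpha$ in
\[
\pi_{123}^{[2,14)}=\pi_{123,2}(S^{0,0}/\lambda^{12}).
\]
Extend this image to a map $\bar\alpha\colon\Sigma^{123,2}M\to S^{0,0}/\lambda^{12}$. Since $\two\eta=0$, there is an element $\hat\eta\in\pi_{2,1}M$ with $q\hat\eta=\eta$. The composite $\bar\alpha\hat\eta$ belongs to $\pi_{125}^{[3,15)}$, and Lemma~\ref{lem:moore} gives
\[
\two\cdot\bar\alpha\hat\eta=\bar\alpha\,i\,\eta\,q\,\hat\eta=\eta^2\alpha\quad\text{in }\pi_{125}^{[4,16)}.
\]
The left side vanishes in $P$ by Proposition~\ref{prop:two}.
\end{proof}

\section{Appendix: The classical Adams spectral sequence data}\label{sec:app}

Table~\ref{tab} condenses the output of Lin's program \cite{Machine} printed in \cite[Tables~2--7 and~9]{LWX}. Each row accounts for a basis of $E_2^{n,s}$. An entry $r$ under ``in'' is a basis element killed by a $d_r$. An entry $r$ under ``out'' is a basis element supporting a nonzero $d_r$. The remaining basis elements are named.

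\begin{table}[ht]
\centering\small
\begin{tabular}[t]{|c|c|l|l|l|}\hline
$n$&$s$&in&out&remaining\\\hline\hline
122&8&&&$h_1x_{121,7}\in Z_5$\\
&9, 10&&&\\\hline
123&9&&3&$a\in Z_{11}$\\
&10&2,3&2&\\
&11&2,5&2,3,7&\\
&12&3,3,5&&\\
&13&2&3,3&\\
&14&2&3,3&\\\hline
124&$\le5$&&&\\
&6&&5&\\
&7&2&3,5&\\
&8&&2&\\
&9&&2,3,3&\\
&10&2,4,4&5&$h_0^2x_{124,8}$\\
&11&2,2,3&2,4&\\
&12&2,2,2,3&2&\\
&13&2,3&3&$e_0\Delta h_6g$\\\hline
125&$\le4$&&&\\
&5&&2&\\
&6&&4,4&\\
&7&3&&\\
&8&&2,3&\\
&9&3&2,2,3&$u$\\
&10&2&2,2,2,3&\\
&11&3,3&2,4&$v\in Z_4$\\
&12&2,3,3&2,2&\\
&13&2,2,4,4&3&\\
&14&2&2&$y$\\
&15&2,4&2,2,5&\\
&16&2,4&2,2&\\
&17&2&2&\\
&18&5&2&\\
&19&&2,2,3&\\
&20&2&2,3&\\
&21&4&2,2&\\
&22&4,4&2,2&\\
&23&&2,3&\\
&24&&2&\\
&25&4,4&2&$g^4\Delta h_1g$\\\hline
\end{tabular}
\medskip
\caption{Differentials for the sphere. An empty row is a zero group. A named class with no annotation is a permanent cycle.}\label{tab}
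\end{table}

The sources of the Facts are as follows. A reference to a proof in \cite{LWX} only locates the place where a computed value is printed.

\medskip\noindent\textbf{Fact~\ref{fact:theta}.} See \cite{BJM84,Xu,IWX}.

\medskip\noindent\textbf{Fact~\ref{fact:high}.} For $s\le25$, part (1) is read from Table~\ref{tab}. The range $s>25$ belongs to the dataset \cite{Machine} and is not tabulated in \cite{LWX}. We rely on the report of it in the proof of \cite[Proposition~7.8]{LWX}, which gives the slightly stronger statement with $B_{s-4}$ in place of $B_{s-3}$. Part (2) holds because the product is nonzero in $\pi_{125}\mathit{tmf}$; see the proof of \cite[Proposition~1.12]{WX}.

\medskip\noindent\textbf{Fact~\ref{fact:124}.} Parts (1) and (2) follow from Table~\ref{tab} and the differential $d_2(x_{125,8})=h_1a+h_0^2x_{124,8}$ \cite[Fact~7.13]{LWX}. The Ext product in (3) is printed in the proof of \cite[Proposition~7.8]{LWX}.

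\medskip\noindent\textbf{Fact~\ref{fact:125}.} Parts (1) and (2) are read from Table~\ref{tab}. In bidegree $(125,9)$, the group $Z_4$ has basis $u$, $h_5x_{94,8}$. The incoming differential $d_3(x_{126,6})$ is either $h_5x_{94,8}$ or $h_5x_{94,8}+u$ \cite[Table~9]{LWX}, and in both cases $u$ spans the quotient.

For (3), every class in $E_2^{125,13}$ is a $d_2$-cycle. So its product with $h_0$ lies in the span of $y$ and the $d_2$-boundary $h_0^2x_{125,12}$. The class $y$ is not divisible by $h_0$ in Ext, as recorded in the proof of \cite[Lemma~7.16]{LWX}. Hence neither is $y+h_0^2x_{125,12}$.

\medskip\noindent\textbf{Fact~\ref{fact:Cnu}.} Part (2) is in Table~\ref{tab}. For (1), the program gives
\[
d_3\bigl(h_1x_{121,7}[4]+x_{126,8}[0]+x_{126,8,2}[0]\bigr)=j(v),
\]
where $[0]$ and $[4]$ indicate the cells of $C\nu$. This value is printed in the proof of \cite[Lemma~7.20]{LWX}. Stem $126$ of $C\nu$ in filtrations $9$ to $14$ is printed in \cite[Table~1]{LWX}. It shows that $B_5^{125,14}(C\nu)$ is spanned by $j(h_0^2x_{125,12})$. It also shows that all three generators of $E_2^{122,13}$ lift to $C\nu$, so $j$ is injective on $E_2^{125,14}$. Hence $j(y)\notin B_5$.

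\medskip\noindent\textbf{Fact~\ref{fact:c}.} Part (1) lies in the range computed in \cite{IWX}. Its second half says that no differential runs from filtration at most $6$ in stem $63$ to filtration at least $10$.

The products in (2) are printed in the proof of \cite[Lemma~7.16]{LWX} in terms of $c'=c+h_0^6h_5^2$. Namely, $h_0c'=d_2(h_0^6h_6)=h_0^7h_5^2$ and $h_5^2c'=0$, and $h_5^2\cdot E_3^{63,7}=0$. The last equation is stated there as the absence of indeterminacy in $\langle h_5^2,h_0,c'\rangle$ on the $E_3$-page. These give (2), since $h_5^4=0$ and $B_2^{125,9}=0$. Finally $h_5h_6=0$, so $u$ is the class $h_6c'$ of \cite[Table~7]{LWX}.

\end{document}
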